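\documentclass[reqno,12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cG}{\mathcal G}
\newcommand{\sJ}{\mathscr J}
\newcommand{\ip}[2]{(#1\,|\,#2)}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Res}{Res}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\numberwithin{equation}{section}

\title[Harnack inequalities in a chiral model of magic angles]{Harnack inequalities for the bands in a chiral model of magic angles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Becker, Humbert and Zworski showed that the first band of the chiral model of twisted bilayer graphene is flat as soon as it vanishes at one momentum other than the Dirac points. We prove quantitative versions of this for all twisting angles and all tunnelling potentials with the symmetries of the model. Unless it is flat, the first band has a strict global maximum at the $\Gamma$ point. Every band satisfies a Harnack inequality in the momentum with an absolute constant, and for the first band we find the optimal weight. We also compare the first band with the Fermi velocity, with optimal dependence on the size of the potential, and construct flat bands of every multiplicity not divisible by three.
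\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the chiral limit \cite{sgg,tkv} of the Bistritzer--MacDonald model \cite{bm} of twisted bilayer graphene:
\begin{equation}\label{eq:H}
H(\alpha)=\begin{pmatrix}0&D(\alpha)^*\\ D(\alpha)&0\end{pmatrix},\qquad
D(\alpha)=\begin{pmatrix}2D_{\bar z}&\alpha U(z)\\ \alpha U(-z)&2D_{\bar z}\end{pmatrix}.
\end{equation}
Here $D_{\bar z}=-i\partial_{\bar z}$ and $\alpha\in\CC$. Physically $\alpha$ is real and inversely proportional to the twisting angle. In the conventions of \cite{fine}, the potential $U\in C^\infty(\CC)$ satisfies
\begin{equation}\label{eq:U}
\begin{gathered}
U(z+\gamma)=e^{i\langle\gamma,K\rangle}U(z),\quad U(\omega z)=\omega U(z),\quad \overline{U(\bar z)}=-U(-z),\\
\gamma\in\Lambda:=\ZZ\oplus\omega\ZZ,\quad \omega:=e^{2\pi i/3},\quad K:=\tfrac43\pi,\quad \langle z,z'\rangle:=\operatorname{Re}z\bar z'.
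\end{gathered}
\end{equation}
The standard example is $U_{\rm BM}(z)=-iK\sum_{\ell=0}^2\omega^\ell e^{i\langle z,\omega^\ell K\rangle}$.

Let $L^2_0$ be the space of $u\in L^2_{\rm loc}(\CC;\CC^2)$ such that
\[
u(z+\gamma)=T_\gamma u(z),\qquad T_\gamma:=\diag(e^{-i\langle\gamma,K\rangle},e^{i\langle\gamma,K\rangle}),\qquad\gamma\in\Lambda .
\]
The Bloch eigenvalues of $H(\alpha)$ at momentum $k\in\CC$ are $\pm E_j(\alpha,k)$, where
\[
0\le E_1(\alpha,k)\le E_2(\alpha,k)\le\cdots
\]
are the singular values of $D(\alpha)+k$ on $L^2_0$, with domain $L^2_0\cap H^1_{\rm loc}$. They are periodic for the dual lattice $\Lambda^*:=\frac{4\pi i}{\sqrt3}\Lambda$. We put
\[
\cK_0:=\{K,-K\}+\Lambda^*,\qquad \cK:=\cK_0\cup\Lambda^*,\qquad d(k):=\dist(k,\cK_0).
\]
The first band always vanishes on $\cK_0$, the set of \emph{Dirac points}. The point $k=0$ is the \emph{$\Gamma$ point}.

\medskip
\noindent{\bf Definition.} \emph{We call $\alpha$ \emph{magic}, and write $\alpha\in\cA$, if $E_1(\alpha,\bullet)\equiv0$. Its \emph{multiplicity} is the number of $j$ with $E_j(\alpha,\bullet)\equiv0$. For any $\alpha$, the \emph{Fermi velocity} is $v_F(\alpha):=\lim_{k\to K}E_1(\alpha,k)/|k-K|$.}
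\medskip

Building on the spectral characterization of $\cA$ in \cite{bewz}, Becker, Humbert and Zworski \cite[Theorem 1]{fine} proved that
\begin{equation}\label{eq:old}
E_1(\alpha,k')=0\ \text{ for one }k'\notin\cK_0\quad\Longrightarrow\quad E_1(\alpha,\bullet)\equiv0 .
\end{equation}
They also showed that at a magic $\alpha$ the number of vanishing $E_j(\alpha,k)$ does not depend on $k$. This is \cite[Theorem 2]{fine} for multiplicity one and \cite[Theorem 1]{deg} in general.

These results concern exact zeros. They do not say how large a band can be if it is merely small at one momentum, and that is the typical situation. For $U=U_{\rm BM}$ and $\alpha\to+\infty$, a number of bands proportional to $\alpha$ are exponentially small \cite{bewz}, and perturbation theory in $k$ cannot compare their values at different momenta. We know of no earlier comparison which is uniform in $\alpha$.

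Our first theorem is the exact form of \eqref{eq:old} for $k'=0$. Here and below $U$ is any smooth function satisfying \eqref{eq:U}.

\begin{theo}\label{t:1}
If $\alpha\in\CC\setminus\cA$, then
\[
E_1(\alpha,k)<E_1(\alpha,0)\quad\text{for all }k\notin\Lambda^*.
\]
\end{theo}

Other momenta are compared using the Weierstrass function $\wp$ of the lattice $\Lambda^*$. It has double poles on $\Lambda^*$ and simple zeros on $\cK_0$. Throughout the paper $C$ and $c$ are positive \emph{absolute} constants: they do not depend on $U$, $\alpha$, the band or the momenta. We write $A\asymp B$ for $cB\le A\le CB$.

\begin{theo}\label{t:2}
For $\alpha\notin\cA$ and $N\ge1$ there are $a_0>0$ and $0\le a_1\le a_2$, depending on $U,\alpha,N$, such that
\begin{equation}\label{eq:shape}
\prod_{j=1}^N E_j(\alpha,k)^{-1}\asymp a_0+a_1|\wp(k)|^{-\frac12}+a_2|\wp(k)|^{-1},\qquad k\notin\cK_0 .
\end{equation}
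For $N=1$ we can take $a_0=1/E_1(\alpha,0)$ and $a_2=1/v_F(\alpha)$.

For all $\alpha\in\CC$, $j\ge1$ and $k,k'\notin\cK$, with $\varrho:=|\wp(k)/\wp(k')|$,
\begin{align}
E_1(\alpha,k)&\le C\max(1,\varrho)\,E_1(\alpha,k'),\label{eq:har1}\\
E_j(\alpha,k)&\le C\max(\varrho^{-1},\varrho)\,E_j(\alpha,k').\label{eq:harj}
\end{align}
Finally, for all $\alpha\in\CC$, $j\geq 1$ and all $k,k'\in\CC$,
\begin{equation}\label{eq:inter}
E_j(\alpha,k)\le C\,E_{j+2}(\alpha,k').
\end{equation}
\end{theo}

The weights in \eqref{eq:har1} and \eqref{eq:harj} degenerate on $\cK$. This can be removed at a polynomial cost in $\alpha$.

\begin{theo}\label{t:3}
Put $M:=1+|\alpha|\,\|U\|_{L^\infty}$. For all $\alpha,k,k'\in\CC$,
\begin{gather}
cM^{-1}v_F(\alpha)\,d(k)\le E_1(\alpha,k)\le CM^2v_F(\alpha)\,d(k),\label{eq:fermi}\\
E_j(\alpha,k)\le CM^3E_j(\alpha,k'),\qquad j\ge2.\label{eq:gap}
\end{gather}
\end{theo}

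One would like to have \eqref{eq:fermi} with no powers of $M$. The next theorem shows that this is false. It also shows that the weight in \eqref{eq:har1}, the shift by two in \eqref{eq:inter} and both powers in \eqref{eq:fermi} are optimal.

\begin{theo}\label{t:4}
Let $\alpha=1$ and let $\mathscr U$ be the set of trigonometric polynomials $U$ which satisfy \eqref{eq:U} and for which $1\notin\cA$. For all $k,k'\notin\cK$,
\begin{equation}\label{eq:opt}
\sup_{\mathscr U}\frac{E_1(1,k)}{E_1(1,0)}=1,\quad
\sup_{\mathscr U}\frac{E_1(1,k)}{E_1(1,k')}\asymp\max(1,\varrho),\quad
\sup_{\mathscr U}\frac{E_1(1,0)}{E_2(1,k)}=\infty .
\end{equation}
There are two sequences in $\mathscr U$ with $M\to\infty$ along which, respectively,
\begin{equation}\label{eq:optM}
E_1(1,0)\asymp M^2v_F(1)\quad\text{and}\quad E_1(1,0)\asymp M^{-1}v_F(1).
\end{equation}
\end{theo}

Iugov and Nekrasov \cite{in} found that a multiplicity is never divisible by three; see also \cite[Theorem 2]{deg}. Multiplicities one and two are known to occur \cite{deg}, and the number of parameters needed to reach higher ones is counted in \cite{in}. We show that there is no other restriction.

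\begin{theo}\label{t:5}
For every positive integer $m$ not divisible by $3$ there is an explicit real analytic $U$ satisfying \eqref{eq:U} for which $\alpha=1$ is magic of multiplicity exactly $m$.
\end{theo}

\noindent{\bf Remarks.} 1. The implication \eqref{eq:old} is the case $v_F=0$ of \eqref{eq:fermi}, and the constancy of the number of vanishing eigenvalues is the case $E_j(\alpha,k')=0$ of \eqref{eq:gap}. Our proofs start from \eqref{eq:old}, in the form of Proposition \ref{p:spec}.

\noindent 2. Theorem \ref{t:1} is special to the first band. For $\alpha=0$ and small $k\neq0$ we have $E_6(0,k)>E_6(0,0)$.

\noindent 3. We have not optimized the constant $C$. For $j\ge2$ we do not claim that the weight in \eqref{eq:harj} or the power in \eqref{eq:gap} is optimal.

\medskip
We end the introduction with two consequences.

\noindent{\bf Bandwidth and gaps.} By Theorem \ref{t:1} the two central bands fill exactly the interval $[-E_1(\alpha,0),E_1(\alpha,0)]$. By \eqref{eq:fermi}, its length equals the Fermi velocity up to factors polynomial in $\alpha$, even when both are exponentially small. At a magic $\alpha$ of multiplicity $m$, \eqref{eq:gap} bounds the spectral gap from below by $cM^{-3}E_{m+1}(\alpha,k')$ for any single $k'$.

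\noindent{\bf Shape of the rescaled band.} It was observed numerically in \cite[\S5.1]{fine} that for $U_{\rm BM}$ the function $E_1(\alpha,\bullet)/\max_kE_1(\alpha,k)$ hardly changes with $\alpha$, and that near the first magic angle it peaks at $\Gamma$. Open Problem 4 of \cite{survey} asks why the shape is stable. Theorem \ref{t:1} proves the statement about the peak, and Theorem \ref{t:2} is a partial answer to the problem: up to absolute constants the rescaled band depends on only two parameters. It is comparable to $d(k)$, as in the numerics, precisely when $E_1(\alpha,0)$ is comparable to $v_F(\alpha)$. By \eqref{eq:optM} this does not follow from the symmetries. We do not know whether it holds for $U_{\rm BM}$ uniformly as $\alpha\to\infty$.

\section{Symmetries and the resolvent}\label{s:pre}

In this section we recall the symmetries of $D=D(\alpha)$, extend the argument behind \eqref{eq:old} to two coupled copies of $D$, and estimate the resolvent. The measure $dm$ on $\CC/\Lambda$ has total mass one, and $\ip uv:=\int u\cdot\bar v\,dm$. We often drop $\alpha$ from the notation.

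\subsection{Symmetries}
For $p\in\Lambda^*$ define the following isometries of $L^2_0$:
\[
\tau(p)u:=e^{i\langle z,p\rangle}u,\qquad \Omega u(z):=u(\omega z),\qquad \sJ u:=(\bar u_2,-\bar u_1).
\]
The antilinear map $\sJ$ appears in \cite[\S2]{deg}. It satisfies $\sJ^2=-1$, and it preserves length pointwise: $|\sJ u(z)|=|u(z)|$. From \eqref{eq:U}, and since the potential in $D$ has trace zero,
\begin{equation}\label{eq:sym}
\tau(p)^{-1}D\tau(p)=D+p,\quad \Omega D=\omega D\Omega,\quad \sJ(D+k)^*=-(D-k)\sJ .
\end{equation}
The operators $D+k$ are Fredholm of index zero, so that
\begin{equation}\label{eq:symE}
E_j(k+p)=E_j(\omega k)=E_j(-k)=E_j(k),\qquad p\in\Lambda^*.
\end{equation}
The $E_j$ are continuous in $k$ and in $\alpha U\in L^\infty$. For smooth $a,b\in L^2_0$ the Wronskian $W(a,b):=a_1b_2-a_2b_1$ is $\Lambda$-periodic, and
\begin{equation}\label{eq:W}
2D_{\bar z}W(a,b)=W(Da,b)+W(a,Db),\qquad W(a,\sJ b)=-a\cdot\bar b .
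\end{equation}

\subsection{Rigidity of the spectrum}
For $n=1$ the following is essentially the continuity argument of \cite{bewz} and \cite[Proposition 2.2]{fine}. We will need it for $n=2$ as well.

\begin{lemm}\label{l:rigid}
Let $n\in\{1,2\}$ and let $P_s=2D_{\bar z}+B_s$, $0\le s\le1$, act on $(L^2_0)^n$, where $B_s$ is a norm continuous family of multiplications by bounded matrix valued functions. Suppose that each $P_s$ is similar to $\omega P_s$ and has a nonempty resolvent set. If the spectrum of $P_0$ is $\cK_0$, with all algebraic multiplicities equal to $n$, then the same is true of $P_1$.
\end{lemm}

\begin{proof}
Each $P_s$ has compact resolvent. Its spectrum is therefore discrete, and in bounded regions the eigenvalues, counted with multiplicity, depend continuously on $s$ \cite[\S IV.3.5]{kato}. So the set of $s$ for which the conclusion holds is closed.

The spectrum is invariant under multiplication by $\omega$ and, by conjugation with $\tau(p)$, under $\Lambda^*$. Hence it is invariant under rotation by $2\pi/3$ about each point of $\cK_0$. Suppose that the conclusion holds at $s_0$. For $s$ near $s_0$ the spectrum lies in small discs centred on $\cK_0$, each carrying total multiplicity $n\le2$. An eigenvalue other than the centre would produce three in the same disc. So the set is also open.
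\end{proof}

\begin{prop}[\cite{bewz,fine}]\label{p:spec}
The set $\cA$ is discrete. For $\alpha\notin\cA$ the spectrum of $D(\alpha)$ is $\cK_0$, and the eigenvalues are algebraically simple.
\end{prop}

\begin{proof}
The statement about the spectrum is explicit for $\alpha=0$. For $k_1\notin\cK_0$, analytic Fredholm theory shows that $D(\beta)+k_1$ is invertible for $\beta$ outside a discrete set, and that set contains $\cA$. If $\alpha\notin\cA$ we can choose $k_1\notin\cK_0$ with $D(\alpha)+k_1$ invertible. We then join $0$ to $\alpha$ by a path avoiding the discrete set and apply Lemma \ref{l:rigid}.
\end{proof}

\subsection{The resolvent}
Let $\theta=\theta_1(\bullet|\omega)$ be the odd Jacobi theta function, which has simple zeros on $\Lambda$ and no others, and let $z(\kappa):=\sqrt3\kappa/4\pi i$. For $\kappa\notin\Lambda^*$ the inverse $G_\kappa$ of $2D_{\bar z}+\kappa$ on $\Lambda$-periodic functions is convolution with
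\begin{equation}\label{eq:G}
G_\kappa(z)=c_0\,e^{\frac i2(z-\bar z)\kappa}\,\frac{\theta'(0)\,\theta(z-z(\kappa))}{\theta(-z(\kappa))\,\theta(z)},\qquad c_0:=\frac{\sqrt3\,i}{4\pi},
\end{equation}
see \cite[\S3.1]{fine}. The kernel $G^\circ_\kappa(z):=G_\kappa(z)-1/\kappa$ is holomorphic in $\kappa$ across $0$, and $G_0^\circ$ inverts $2D_{\bar z}$ on functions of mean zero. Write $|z|_\Lambda:=\dist(z,\Lambda)$. By \eqref{eq:G} and Cauchy's formula in $\kappa$, we have $G^\circ_\kappa(z)=O(1/|z|_\Lambda)$, locally uniformly in $\kappa\notin\Lambda^*\setminus\{0\}$.

Let $\alpha\notin\cA$, and choose unit vectors $\psi_\pm\in L^2_0$ with $(D\pm K)\psi_\pm=0$. By \eqref{eq:W} the function $w:=W(\psi_+,\psi_-)$ is constant. By \eqref{eq:sym} the unit vector $\psi_*:=\sJ\psi_-$ spans the kernel of $(D+K)^*$, and $W(f,\psi_-)=f\cdot\bar\psi_*$. Thus $w=\ip{\psi_+}{\psi_*}$, which is nonzero because the eigenvalue is algebraically simple. Expanding $f(z)$ in the basis $\psi_\pm(z)$ gives, as in \cite[Proposition 3.3]{bewz},
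\begin{equation}\label{eq:R}
R(k)f:=(D+k)^{-1}f=\frac{\psi_+\,G_{k-K}W(f,\psi_-)+\psi_-\,G_{k+K}W(\psi_+,f)}{w}.
\end{equation}
So $R$ has simple poles on $\cK_0$, with residues of rank one and norm $1/|w|$. Since $E_1=1/\|R\|$, we recover the fact that $v_F=|w|$; see \cite{tkv} and the appendix by Tao and Yang to \cite{survey}.

Put
\[
\mathcal T:=\{k:\ |k-K|\le2K,\ \dist(k,\cK_0\setminus\{K\})\ge K/2\}.
\]
This compact set contains all $k$ with $d(k)=|k-K|$, and the discs of radius $K/2$ about $0$ and $K$. For $k\in\mathcal T$ the kernels $G_{k+K}$ and $G^\circ_{\pm(k-K)}$ are bounded by $C/|z|_\Lambda$.

\begin{lemm}\label{l:coul}
For $\alpha\notin\cA$, $\psi,\psi'\in\{\psi_+,\psi_-\}$, $z'\in\CC$ and $f,g\in L^2_0$,
\begin{gather}
\int\frac{|\psi(z)|^2}{|z-z'|_\Lambda}\,dm(z)\le CM,\label{eq:coul}\\
\iint\frac{|\psi(z)||g(z)||\psi'(z')||f(z')|}{|z-z'|_\Lambda}\,dm(z)\,dm(z')\le CM\|f\|\|g\|.\label{eq:schur}
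\end{gather}
For $k\in\mathcal T\setminus\{K\}$,
\begin{equation}\label{eq:B}
R(k)=\frac{\ip{\bullet}{\psi_*}\,\psi_+}{w\,(k-K)}+B(k),\qquad\|B(k)\|\le\frac{CM}{v_F}.
\end{equation}
\end{lemm}

\begin{proof}
The equation gives $\|\psi\|_{H^1}\le C(\|2D_{\bar z}\psi\|+\|\psi\|)\le CM$. In $\mathbb R^2$ we have $\operatorname{div}(x/|x|)=1/|x|$. Inserting a cutoff near $z'$ and integrating by parts bounds the integral in \eqref{eq:coul} by $C\|\psi\|\|\psi\|_{H^1}$. For \eqref{eq:schur}, apply the Cauchy--Schwarz inequality to the factors $|\psi(z)||f(z')|$ and $|\psi'(z')||g(z)|$, and use \eqref{eq:coul}. Then \eqref{eq:B} follows from \eqref{eq:R}.
\end{proof}

\section{Proof of Theorem \ref{t:1}}

If $Du=Ev$ for unit vectors $u,v$, then subtracting the rank one operator $E\ip\bullet uv$ from $D$ creates a kernel. We make this standard perturbation pointwise in $z$, so that the perturbed operator is again periodic and Lemma \ref{l:rigid} applies. To keep its norm equal to $E$ we need $|u(z)|=|v(z)|$, and this is achieved by doubling the system.

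\begin{proof}[Proof of Theorem \ref{t:1}]
Put $E:=E_1(\alpha,0)$, which is positive by Proposition \ref{p:spec}. Since $\Omega$ commutes with $D^*D$, there are smooth unit vectors $u,v\in L^2_0$ and $\ell\in\ZZ$ such that
\[
Du=Ev,\qquad D^*v=Eu,\qquad\Omega u=\omega^\ell u,\qquad\Omega v=\omega^{\ell+1}v .
\]
On $(L^2_0)^2$ define
\[
\mathbf D:=D\oplus D,\quad \boldsymbol\Omega:=\omega^{-\ell}\Omega\oplus\omega^{\ell+1}\Omega,\quad
\mathbf u:=(u,\sJ v),\quad\mathbf v:=(v,-\sJ u).
\]
By \eqref{eq:sym} we have $\boldsymbol\Omega\mathbf D=\omega\mathbf D\boldsymbol\Omega$ and
\[
\mathbf D\mathbf u=E\mathbf v,\quad \mathbf D^*\mathbf v=E\mathbf u,\quad\boldsymbol\Omega\mathbf u=\mathbf u,\quad\boldsymbol\Omega\mathbf v=\omega\mathbf v,\quad|\mathbf u(z)|=|\mathbf v(z)| .
\]
Let $O:=\{z:\mathbf u(z)\ne0\}$, and define a $4\times4$ matrix by
\[
A(z):=\frac{\mathbf v(z)\,\mathbf u(z)^*}{|\mathbf u(z)|^2}\ \text{ for }z\in O,\qquad A(z):=0\ \text{ for }z\notin O .
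\]
Multiplication by $A$ preserves $(L^2_0)^2$ and has norm one. It satisfies $A\mathbf u=\mathbf v$ and $\boldsymbol\Omega A=\omega A\boldsymbol\Omega$. Hence $P_s:=\mathbf D-sEA$ is similar to $\omega P_s$, and $P_1\mathbf u=0$.

Suppose that $E_1(\alpha,k)\ge E$ for some $k\notin\Lambda^*$. We claim that $P_s+k$ is invertible for all $s\in[0,1]$. By Proposition \ref{p:spec} and Lemma \ref{l:rigid} with $n=2$, the claim implies that the spectrum of $P_1$ is $\cK_0$. That contradicts $P_1\mathbf u=0$ and proves the theorem.

For $s<1$ the claim follows from a Neumann series. For $s=1$ the operator has index zero, so it suffices to rule out $\mathbf w\neq0$ with $(\mathbf D+k)\mathbf w=EA\mathbf w$. For such a $\mathbf w$,
\[
E\|\mathbf w\|\le\|(\mathbf D+k)\mathbf w\|=E\|A\mathbf w\|\le E\|\mathbf w\|,
\]
so equality holds throughout. The first equality says that $\mathbf w$ minimizes the Rayleigh quotient, so that
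\begin{equation}\label{eq:second}
(\mathbf D+k)^*(\mathbf D+k)\mathbf w=E^2\mathbf w
\end{equation}
and $\mathbf w$ is smooth. The equality $\|A\mathbf w\|=\|\mathbf w\|$ forces $\mathbf w=f\mathbf u$ on $O$, with a smooth scalar $f$. On $O$ we then have
\[
(\mathbf D+k)(f\mathbf u)=Ef\mathbf v,\qquad(\mathbf D+k)^*(f\mathbf v)=Ef\mathbf u .
\]
By the Leibniz rule these reduce to $(2D_{\bar z}+k)f=(2D_z+\bar k)f=0$. Thus $\mathbf w=b\,e^{-i\langle z,k\rangle}\mathbf u$ on a nonempty open set, with $b$ constant. Both sides solve \eqref{eq:second} on $\CC$, and this system has principal part $-\Delta$ and smooth coefficients. By unique continuation \cite{aron} they agree everywhere. Since $\mathbf w$ and $\mathbf u$ are nonzero elements of $(L_0^2)^2$, it follows that $k\in\Lambda^*$, contrary to our assumption.
\end{proof}

\section{Proof of Theorem \ref{t:2}}

The resolvent has two simple poles in each cell of $\Lambda^*$, while a general orbit of the rotation has three points in each cell. So the resolvent can be recovered from its values on one orbit, where its norm is constant. The same holds for its exterior powers. This is an instance of sampling in the Bargmann--Fock space \cite{lyub,sw}, but we need the exact dependence on the orbit, and we argue directly.

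\subsection{Weierstrass functions}
Put $\delta(k):=\dist(k,\Lambda^*)$. Since $\omega\Lambda^*=\Lambda^*$,
\[
\wp(\omega k)=\omega\wp(k),\quad\wp'(\omega k)=\wp'(k),\quad(\wp')^2=4\wp^3-g_3,\quad\wp''=6\wp^2,
\]
with $g_3\ne0$. The first identity shows that $\wp$ vanishes at $\pm K$. As $\wp$ has order two, these zeros are simple and there are no others. Hence $|\wp|\asymp d/\delta^2$.

The Weierstrass function $\sigma$ of $\Lambda^*$ satisfies $\sigma(k+p)=\pm e^{\eta(p)(k+p/2)}\sigma(k)$ for $p\in\Lambda^*$. The rotational symmetry and Legendre's relation give $\eta(p)=2a\bar p$ with $a>0$. So $|\sigma(k)|e^{-a|k|^2}$ is periodic, and
\begin{equation}\label{eq:sigma}
|\sigma(k)|\asymp\delta(k)\,e^{a|k|^2}.
\end{equation}

\subsection{An interpolation argument}

\begin{lemm}\label{l:F}
Let $F$ be a holomorphic function on $\CC\setminus\cK_0$ with values in a Banach space and at most simple poles on $\cK_0$. Suppose that $S:=\|F\|$ has the symmetries \eqref{eq:symE}. Put $a_0:=S(0)$, $a_2:=\|\Res_KF\|$ and $a_1:=\min(\|F'(0)\|,a_2)$. Then
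\[
S\asymp a_0+a_1|\wp|^{-\frac12}+a_2|\wp|^{-1}.
\]
\end{lemm}

\begin{proof}
\emph{Step 1: $S(k')\le CS(k)$ if $|\wp(k')|=|\wp(k)|=r\in(0,\infty)$.}
The function $\wp'-\wp'(k)$ has order three, so its zeros are simple and form the set $Z:=\{k,\omega k,\omega^2k\}+\Lambda^*$. The function
\[
\zeta\longmapsto\frac{\wp(\zeta)F(\zeta)}{\sigma(\zeta)(\wp'(\zeta)-\wp'(k))}
\]
has removable singularities on $\cK$ and at most simple poles on $Z$. By \eqref{eq:sigma} it has Gaussian decay away from $Z$. The residue theorem on large parallelograms and $\wp''=6\wp^2$ give, for $k'\notin Z$,
\begin{equation}\label{eq:interp}
F(k')=\frac{\sigma(k')(\wp'(k')-\wp'(k))}{6\wp(k')}\sum_{q\in Z}\frac{F(q)}{\wp(q)\sigma(q)(k'-q)} .
\end{equation}
We may assume that $|k'|\le K$ and $k'\notin Z$. For $q\in Z$ we have $S(q)=S(k)$ and $|\wp(q)|=r$. In particular $\delta(q)\asymp\delta(k')$, and so $|\sigma(k')/\sigma(q)|\le Ce^{-a|q|^2}$. Step 1 therefore follows from \eqref{eq:interp} once we show that
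\begin{equation}\label{eq:lip}
|\wp'(k')-\wp'(k)|\le Cr^2|k'-q|,\qquad q\in Z .
\end{equation}
We are free to replace $k$ by $-k$ at the outset. So we can assume that $x_\pm:=|\wp'(k')\pm\wp'(k)|$ satisfy $x_-\le x_+$. The differential equation gives $x_-x_+\le8r^3$. Also $x_+\ge|\wp'(k)|$, and this is at least $c$ for small $r$. Hence
\[
x_-\le C\min(r^3,r^{3/2})\asymp r^2\varepsilon,\qquad\varepsilon:=\dist(k',\cK)\asymp\min(r,r^{-1/2}).
\]
This proves \eqref{eq:lip} if $|k'-q|\ge\varepsilon/2$. Otherwise $|\wp''|\le Cr^2$ on the segment from $q$ to $k'$, and \eqref{eq:lip} follows from $\wp'(q)=\wp'(k)$.

\smallskip
\emph{Step 2: the maximum principle.}
Let $k\notin\cK$ and $r=|\wp(k)|$. On the torus $\CC/\Lambda^*$, the function $S$ is subharmonic where $r<|\wp|\le\infty$, and $\|\wp F\|$ is subharmonic where $|\wp|<r$. Step 1 controls both on the common boundary, so
\begin{equation}\label{eq:HS}
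S(k')\le C\max(1,|\wp(k)/\wp(k')|)\,S(k),\qquad k\notin\cK,\ k'\notin\cK_0 .
\end{equation}
Taking $k'=0$, and then letting $k'\to K$, we obtain
\begin{equation}\label{eq:lower}
a_0+a_2|\wp(k)|^{-1}\le CS(k).
\end{equation}
Fix $k_*:=K/2$ and put $S_*:=S(k_*)$. Then \eqref{eq:HS} also gives $S\le CS_*/d$.

\smallskip
\emph{Step 3: $S_*\le C(a_0+a_2)$.}
Let $Q$ be a parallelogram of size comparable to $n$, centred near $0$, on whose boundary $d\ge c$. Then
\[
F(k_*)-F(0)=\frac1{2\pi i}\int_{\partial Q}\frac{k_*F(\zeta)}{\zeta(\zeta-k_*)}\,d\zeta-\sum_{q\in\cK_0\cap Q}\frac{k_*\Res_qF}{q(q-k_*)} .
\]
All the residues have norm $a_2$. So $S_*\le a_0+CS_*/n+C_na_2$, where $C_n$ depends only on $n$. We now take for $n$ a large absolute constant.

\smallskip
\emph{Step 4: conclusion.}
Suppose first that $\delta(k)\ge K/2$, so that $|\wp(k)|\asymp d(k)$. The Laurent expansions at $\cK_0$, the Cauchy estimates and Step 3 give
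\[
S(k)\le a_2/d(k)+CS_*\le C(a_0+a_2|\wp(k)|^{-1}).
\]
In this region $a_1|\wp|^{-1/2}\le Ca_2|\wp|^{-1}$, so the lemma follows from \eqref{eq:lower}.

It remains to consider $0<|k|\le K/2$, where $|\wp(k)|^{-1/2}\asymp|k|$. Put $b:=\|F'(0)\|$. By the Cauchy estimates and \eqref{eq:HS},
\[
a_1|k|\le b|k|\le\max_{|\zeta|=|k|}S(\zeta)\le CS(k).
\]
With \eqref{eq:lower} this is the lower bound. For the upper bound, Taylor's formula gives $S(k)\le a_0+b|k|+CS_*|k|^2$. Now use Step 3, and note that $b\le CS_*\le C(a_0+a_2)$ implies $b\le C(a_0+a_1)$.
\end{proof}

\subsection{Application to the bands}

\begin{proof}[Proof of Theorem \ref{t:2}]
Since $\cA$ is discrete and the $E_j$ are continuous, we can assume throughout that $\alpha\notin\cA$ and $k,k'\notin\cK$. Let $F(k):=\bigwedge^NR(k)$, acting on $\bigwedge^NL^2_0$. Its norm is the product of the $N$ largest singular values of $R(k)$:
\[
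\|F(k)\|=\prod_{j\le N}E_j(k)^{-1}.
\]
The residues of $R$ have rank one. In the multilinear expansion of $F$ near a pole, every term containing the residue twice therefore vanishes. So the poles of $F$ are simple \emph{for every $N$}, and Lemma \ref{l:F} gives \eqref{eq:shape} with the stated $a_0$ and $a_2$. The inequality \eqref{eq:har1} is \eqref{eq:HS} for $N=1$. To get \eqref{eq:harj}, combine \eqref{eq:HS} for $N=j$ with \eqref{eq:HS} for $N=j-1$ and $k,k'$ exchanged.

We turn to \eqref{eq:inter}. Write $a_{i,N}$ for the coefficients in \eqref{eq:shape}. For $x\in\mathbb R$ put
\[
y_N(x):=\min_{i=0,1,2}(ix-\log a_{i,N}),\qquad y_0:=0,\qquad e_N:=y_N-y_{N-1},
\]
omitting the terms with $a_{i,N}=0$. Each $y_N$ is concave and piecewise linear, with slopes in $\{0,1,2\}$. By \eqref{eq:shape},
\[
\big|\log E_N(k)-e_N(\tfrac12\log|\wp(k)|)\big|\le C .
\]
Hence $e_N\le e_{N+1}+C$ on $\mathbb R$, and we have to show that $e_j(x)\le e_{j+2}(x')+C$ for all $x,x'$.

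Suppose that $x'\le x$. By concavity there is $x_1\in[x',x]$ such that $y_j'\ge1$ on $(x',x_1)$ and $y_j'=0$ on $(x_1,x)$. Similarly there is $x_2\in[x',x_1]$ such that $y_{j+1}'=2$ on $(x',x_2)$ and $y_{j+1}'\le1$ on $(x_2,x_1)$. Then $e_j$ is nonincreasing on $[x_1,x]$, $e_{j+1}$ on $[x_2,x_1]$, and $e_{j+2}$ on $[x',x_2]$. Consequently
\[
e_j(x)\le e_j(x_1)\le e_{j+1}(x_1)+C\le e_{j+1}(x_2)+C\le e_{j+2}(x_2)+2C\le e_{j+2}(x')+2C .
\]
If $x'>x$, apply the same argument to the functions $y_N(-x)+2x$. They are again concave with slopes in $\{0,1,2\}$, and their differences are $e_N(-x)$.
\end{proof}

\section{Proof of Theorem \ref{t:3}}

In view of Theorem \ref{t:2} it remains to control the bands within distance $1/M$ of $\cK$. For that we bound the group velocity by a multiple of the energy.

\begin{lemm}\label{l:vel}
Let $\alpha\notin\cA$ and $k\in\mathcal T\setminus\{K\}$. Suppose that $u,v\in L^2_0$ are unit vectors with $(D+k)u=Ev$ and $(D+k)^*v=Eu$, where $E>0$. Then
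\begin{equation}\label{eq:vel}
\frac{|\ip uv|}E\le CM+\frac{|\ip u{\psi_+}|^2}{|k-K|}.
\end{equation}
If $E\ge E_2(k)$, then also $|\ip u{\psi_+}|\le CM|k-K|$.
\end{lemm}

\begin{proof}
Write $\psi=\psi_+$. By \eqref{eq:sym} we have $(D-k)\sJ v=-E\sJ u$. So \eqref{eq:W} gives
\begin{align*}
2D_{\bar z}(u\cdot\bar v)&=E(|v|^2-|u|^2),\\
(2D_{\bar z}+K-k)W(\sJ v,\psi)&=-E\,\psi\cdot\bar u,\\
(2D_{\bar z}+K+k)W(\psi,u)&=E\,W(\psi,v).
\end{align*}
Solving these equations on the torus,
\begin{align*}
u\cdot\bar v&=\ip uv+E\,G^\circ_0(|v|^2-|u|^2),\\
W(\sJ v,\psi)&=E\ip\psi u/(k-K)-E\,G^\circ_{K-k}(\psi\cdot\bar u),\\
W(\psi,u)&=E\,G_{K+k}W(\psi,v).
\end{align*}
Any three vectors in $\CC^2$ satisfy $W(a,b)c+W(b,c)a+W(c,a)b=0$. For $u,\sJ v,\psi$ this reads
\[
(u\cdot\bar v)\,\psi=W(\sJ v,\psi)\,u+W(\psi,u)\,\sJ v .
\]
Take the $L^2$ inner product with $\psi$ and insert the three formulas. Using \eqref{eq:coul} on the left and \eqref{eq:schur} on the right, we obtain
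\[
\Big|\ip uv-\frac{E\,|\ip u\psi|^2}{k-K}\Big|\le CME,
\]
which gives \eqref{eq:vel}.

In \eqref{eq:B} the operator $R(k)-B(k)$ has rank one, so $1/E_2(k)\le\|B(k)\|$. If $E\ge E_2(k)$, then $\|R(k)^*u\|=1/E\le\|B(k)\|$. The adjoint of \eqref{eq:B} now gives $|\ip u\psi|\le2\|B(k)\|\,v_F|k-K|\le CM|k-K|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:3}]
For $\alpha\in\cA$, \eqref{eq:fermi} is trivial and \eqref{eq:gap} will follow by continuity. So let $\alpha\notin\cA$. Along a segment $k=k_0+se^{i\vartheta}$, the eigenvalues and eigenvectors of the Bloch Hamiltonian can be chosen analytic in $s$ by Rellich's theorem \cite[Theorem VII.3.9]{kato}. Hence $E_j$ is piecewise analytic in $s$, and $\partial_sE_j=\operatorname{Re}e^{i\vartheta}\ip uv$, with $u,v$ as in Lemma \ref{l:vel} for $E=E_j$. That lemma gives $|\partial_s\log E_j|\le CM$ in the two discs below, and integrating we get
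\begin{equation}\label{eq:near}
\begin{aligned}
E_j(k)&\asymp E_j(0)&&\text{for }|k|\le1/M,\ j\ge1,\\
E_j(k)&\asymp E_j(K)&&\text{for }|k-K|\le1/M,\ j\ge2 .
\end{aligned}
\end{equation}

By \eqref{eq:near} and \eqref{eq:symE}, it suffices to prove \eqref{eq:gap} when $k$ and $k'$ are at distance at least $1/M$ from $\cK$. There $c/M\le|\wp|\le CM^2$, and \eqref{eq:harj} applies.

For the lower bound in \eqref{eq:fermi} we can assume that $d(k)=|k-K|$. Then \eqref{eq:B} gives $\|R(k)\|\le CM/(v_Fd(k))$. For the upper bound, \eqref{eq:shape} gives
\begin{equation}\label{eq:vwp}
E_1(k)\le Cv_F|\wp(k)|,
\end{equation}
which is at most $CM^2v_Fd(k)$ when $\delta(k)\ge1/M$. The remaining $k$ are covered by \eqref{eq:near}.
\end{proof}

\section{Theorems \ref{t:4} and \ref{t:5}: explicit potentials}

In this section $\alpha=1$, and $z_S:=i/\sqrt3$ is the stacking point. We have $3z_S\in\Lambda$ and $z(\pm K)=\mp z_S$. The Pauli matrices are $\sigma_1,\sigma_2,\sigma_3$.

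\subsection{Gauge transforms of the free operator}
The free resolvent $R_0(k):=(2D_{\bar z}+k)^{-1}$ on $L^2_0$ has the kernel $\cG_k(z-z')$, where
\[
\cG_k(z)=\diag(\cG_k^1,\cG_k^2)(z):=\diag\big(e^{-i\langle z,K\rangle}G_{k-K}(z),\ e^{i\langle z,K\rangle}G_{k+K}(z)\big).
\]
By \eqref{eq:G}, the difference $\cG_k-\cG_0$ is bounded, and the zero sets of $\cG^1_k$ and $\cG_k^2$ are $z(k)+z_S+\Lambda$ and $z(k)-z_S+\Lambda$. The function $\cG_0$ is meromorphic, with simple poles on $\Lambda$. Since $\Omega R_0(0)=\bar\omega R_0(0)\Omega$, it satisfies $\cG_0(\omega z)=\bar\omega\cG_0(z)$. Hence
\begin{equation}\label{eq:G0}
\cG_0(z)=(c_0/z)I+O(|z|^2),\qquad z\to0 .
\end{equation}

Suppose that $\Phi\in C^\infty(\CC;SL_2(\CC))$ satisfies
\begin{equation}\label{eq:Phi}
\begin{gathered}
\Phi(z+\gamma)=T_\gamma\Phi(z)T_\gamma^{-1},\qquad\Phi(\omega z)=\Phi(z),\\
\Phi(-z)=\sigma_2\Phi(z)\sigma_2,\qquad\Phi(-\bar z)=\sigma_3\overline{\Phi(z)}\sigma_3,
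\end{gathered}
\end{equation}
and that $V:=2i(\partial_{\bar z}\Phi)\Phi^{-1}$ has zero diagonal. Differentiating \eqref{eq:Phi} shows that $U:=V_{12}$ satisfies \eqref{eq:U} and that $V_{21}(z)=U(-z)$. For this potential $D(1)=\Phi\circ2D_{\bar z}\circ\Phi^{-1}$. So $1\notin\cA$, and
\begin{equation}\label{eq:RPhi}
R(k)=\Phi R_0(k)\Phi^{-1},\qquad 1/v_F=\tfrac12\|\Phi\|^2,\qquad\|\Phi\|^2:=\int\operatorname{tr}\Phi^*\Phi\,dm .
\end{equation}
The formula for $v_F$ holds because $\psi_\pm$ are multiples of $e^{\mp i\langle z,K\rangle}$ times the two columns of $\Phi$, and these have equal $L^2$ norms by \eqref{eq:Phi}. Note also that $\|\Phi^{-1}\|=\|\Phi\|$.

The rules \eqref{eq:Phi} define an action, by isometries, of the group generated by $\Lambda$, $z\mapsto\omega z$, $z\mapsto-z$ and $z\mapsto-\bar z$. Fix a point $z_0$ with trivial stabilizer. Fix $0<r<1/10$ so small that the images of the disc $B(z_0,3r)$ under this group are disjoint.

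For large $t$, mollifying $t(r-|z|)_+$ at scale $1/t$ gives a radial function $\phi\in C_c^\infty(B(0,2r))$ with
\[
\phi\ge0,\qquad|\phi-t(r-|z|)_+|\le1,\qquad|\nabla\phi|\le t .
\]
It satisfies
\begin{equation}\label{eq:It}
I_t:=\int_{|z|<r}e^{2\phi}dm\asymp t^{-2}e^{2tr},\qquad\int_{|z|<2r}|z|^4e^{2\phi}dm\le Ct^{-4}I_t .
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:4}]
The upper bounds in \eqref{eq:opt} are Theorem \ref{t:1} and \eqref{eq:har1}. For the rest it suffices to find smooth examples. Indeed, truncating the Fourier series of $U$ to discs centred at $0$ preserves \eqref{eq:U}, and the truncations converge uniformly. The $E_j$ are continuous in $U$. So is $v_F$ when $1\notin\cA$, since $1/v_F$ is the norm of the spectral projection of a simple eigenvalue.

\smallskip
\emph{Example A: a peak at $\Gamma$.}
(That states concentrated at $z=0$ single out the $\Gamma$ point is familiar in physics, see \cite{ldvk}.) Let $\Phi:=e^{\phi\sigma_2}$ on $B(0,2r)$. Extend it by the first rule in \eqref{eq:Phi}, and by the identity elsewhere. The other rules hold because $\phi$ is real and radial. On $B(0,2r)$ we have $V=2i(\partial_{\bar z}\phi)\sigma_2$, so $V$ has zero diagonal and $M\le Ct$. Also $1/v_F\asymp I_t$.

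Let $\pi_\pm:=(I\pm\sigma_2)/2$ and $\beta:=e^\phi\mathbf 1_{B(0,2r)}$. On a fundamental domain $\Phi^{\pm1}=\beta\pi_\pm+O(1)$, so
\[
R(0)=\beta\pi_+R_0(0)\pi_-\beta+O(e^{tr}).
\]
Since $\pi_+\pi_-=0$, \eqref{eq:G0} bounds the kernel of the first term by $C\beta(z)\beta(z')|z-z'|^2$. By \eqref{eq:It} its Hilbert--Schmidt norm is at most $Ct^{-2}I_t$, and $e^{tr}$ is smaller than this for large $t$. Hence
\[
E_1(0)\ge ct^2v_F .
\]
With \eqref{eq:fermi} this gives $M\asymp t$ and the first sequence in \eqref{eq:optM}.

Now fix $k,k'\notin\cK$ and let $|k_1|=1/M$. For large $t$, \eqref{eq:near} and \eqref{eq:har1} give
\[
cM^2v_F\le E_1(0)\le CE_1(k_1)\le CM^2E_1(k)/|\wp(k)| .
\]
Comparing with \eqref{eq:vwp} at $k'$, we get $E_1(k)/E_1(k')\ge c\varrho$.

\smallskip
\emph{Example B: a steep cone in a nearly constant band.}
Choose $\chi\in C_c^\infty(B(0,3r);[0,1])$ equal to $1$ on $B(0,2r)$, and put $h(\zeta):=t\zeta\chi(\zeta)/10$. Define
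\[
\Phi(z_0+\zeta):=e^{\phi(\zeta)\sigma_1}e^{h(\zeta)\sigma_2},\qquad|\zeta|<3r .
\]
Extend this by \eqref{eq:Phi}, and by the identity elsewhere. As $\phi=0$ on the support of $\partial_{\bar\zeta}h$, on this disc
\[
V=2i\big((\partial_{\bar\zeta}\phi)\sigma_1+(\partial_{\bar\zeta}h)\sigma_2\big).
\]
So $V$ has zero diagonal and $M\le Ct$. From $|\Phi|\le Ce^{\phi+t|\zeta|/10}$ we get $1/v_F\le CI_t$.

Let $\xi_\pm$ be unit vectors with $\sigma_1\xi_\pm=\pm\xi_\pm$. Let $f_\pm\in L^2_0$ equal $e^{\phi(\zeta)}\xi_\pm$ for $|\zeta|<r$ and vanish on the rest of a fundamental domain. Then $\|f_\pm\|^2=I_t$, and by \eqref{eq:RPhi},
\begin{gather*}
\ip{R(0)f_-}{f_+}=\iint_{|\zeta|,|\zeta'|<r}e^{2\phi(\zeta)+2\phi(\zeta')}\,b(\zeta,\zeta')\,dm(\zeta)\,dm(\zeta'),\\
b(\zeta,\zeta'):=\xi_+^*\,e^{t\zeta\sigma_2/10}\,\cG_0(\zeta-\zeta')\,e^{-t\zeta'\sigma_2/10}\,\xi_- .
\end{gather*}
We have $\xi_+^*\xi_-=0$ and $|\xi_+^*\sigma_2\xi_-|=1$. So \eqref{eq:G0} shows that $b$ is holomorphic in the bidisc, with $|b(0,0)|=|c_0|t/10$. By the mean value property the integral equals $I_t^2b(0,0)$. Therefore $\|R(0)\|\ge ctI_t$, and so
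\[
E_1(0)\le Cv_F/t .
\]
With \eqref{eq:fermi} this gives $M\asymp t$ and the second sequence in \eqref{eq:optM}.

For fixed $k\notin\cK_0$, a Hilbert--Schmidt estimate gives
\[
\|R(k)-R(0)\|\le C\sup|\cG_k-\cG_0|\,\|\Phi\|^2=O_k(1/t)\,\|R(0)\| .
\]
So $E_1(k)/E_1(0)\to1$ as $t\to\infty$. Together with Example A, this proves the first two statements in \eqref{eq:opt}.

\smallskip
\emph{Example C: two bands which peak at $\Gamma$.}
For small $\varepsilon>0$, let $\chi\not\equiv0$ be a real, smooth, $\Lambda$-periodic function, supported in $B(z_S,\varepsilon)+\Lambda$ and radial about $z_S$. Put
\[
h(z):=it\chi(z)\sum_{\ell=0}^2e^{i\langle z,\omega^\ell K\rangle},\qquad\check h(z):=h(-z),\qquad X:=\begin{pmatrix}0&h\\-\check h&0\end{pmatrix}.
\]
The supports of $h$ and $\check h$ are disjoint. So $\Phi:=I+X$ has determinant one and inverse $I-X$, and $V=2i\partial_{\bar z}X$. The rules \eqref{eq:Phi} follow from $h(z+\gamma)=e^{i\langle\gamma,K\rangle}h(z)$, $h(\omega z)=h(z)$ and $h(-\bar z)=-\overline{h(z)}$.

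For fixed $k\notin\cK_0$ we have $R(k)=-XR_0(k)X+O_{k,\varepsilon}(t)$. The main term is diagonal, and its two blocks have the kernels
\[
h(z)\,\cG_k^2(z-z')\,\check h(z'),\qquad\check h(z)\,\cG_k^1(z-z')\,h(z').
\]
Their norms are $(|\cG_k^2(2z_S)|+O_k(\varepsilon))\|h\|^2$ and $(|\cG_k^1(-2z_S)|+O_k(\varepsilon))\|h\|^2$, where $\|h\|^2$ is a positive multiple of $t^2$. Since $2z_S\equiv-z_S$ modulo $\Lambda$, the numbers $\cG_k^2(2z_S)$ and $\cG_k^1(-2z_S)$ both vanish for $k=0$ and are both nonzero for $k\notin\cK$. So for $k\notin\cK$, $\varepsilon$ small and then $t$ large,
\[
1/E_1(0)\le C\varepsilon\|h\|^2,\qquad 1/E_2(k)\ge c_k\|h\|^2,
\]
with $c_k>0$ depending only on $k$. This proves the last statement in \eqref{eq:opt}.
\end{proof}

\subsection{Flat bands of prescribed multiplicity}
A flat band of multiplicity $m$ corresponds to an invariant line subbundle of degree $m$; see \cite{in}, and \cite{hs} for a recent use of the case $m=1$. We choose the subbundle first and then solve for the potential.

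\begin{proof}[Proof of Theorem \ref{t:5}]
The meromorphic function $f_0(z):=\cG^2_0(z+z_S)/\cG_0^2(z_S)$ satisfies $f_0(z+\gamma)=e^{i\langle\gamma,K\rangle}f_0(z)$ and $f_0(0)=1$. Modulo $\Lambda$ it has one simple zero, at $z_S$, and one simple pole, at $-z_S$. These properties determine it, and they are shared by $f_0(\omega z)$, $1/f_0(-z)$ and $\overline{f_0(-\bar z)}$.

Choose $n=\pm m$ with $n\equiv1\bmod3$, and put $f:=f_0^n$. Then
\begin{equation}\label{eq:f}
f(z+\gamma)=e^{i\langle\gamma,K\rangle}f(z),\qquad f(\omega z)=1/f(-z)=\overline{f(-\bar z)}=f(z).
\end{equation}
Define
\[
U(z):=-\frac{2\,\overline{f'(z)}\,f(z)^2}{1+|f(z)|^4},\qquad\text{so that}\qquad U(-z)=-\frac{2\,\overline{f'(z)}}{1+|f(z)|^4}.
\]
At each point at least one of $f(z)$, $f(-z)$ is finite, so the two formulas show that $U$ is real analytic. The symmetries \eqref{eq:U} follow from \eqref{eq:f}.

Away from the poles of $f$, the vector $\nu:=(1,i\bar f)$ satisfies
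\[
D(1)\nu=\big(iU\bar f,\ 2\overline{f'}+U(-z)\big)=iU\bar f\,\nu .
\]
Let $\mathcal E$ be the rank two bundle over $\CC/\Lambda$ whose $L^2$ sections form $L^2_0$. Its determinant is trivial. The section $e^{-i\langle z,K\rangle}\nu$ spans a line subbundle $L\subset\mathcal E$, which extends smoothly across the pole of $f$, with local frame $e^{-i\langle z,K\rangle}\nu/\bar f$. This section has no zeros, and $\bar f$ has winding number $m$ about the pole. So $\deg L=m$ and $\deg\mathcal E/L=-m$.

For every $k$ the operator $D(1)+k$ preserves the smooth sections of $L$. It therefore defines holomorphic structures on $L$ and on $\mathcal E/L$. The second bundle has negative degree, hence no nonzero holomorphic sections, so the kernel of $D(1)+k$ consists of the holomorphic sections of $L$. By the Riemann--Roch theorem its dimension is $m$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{aron} N. Aronszajn, \emph{A unique continuation theorem for solutions of elliptic partial differential equations or inequalities of second order}, J. Math. Pures Appl. {\bf 36} (1957), 235--249.

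\bibitem{bewz} S. Becker, M. Embree, J. Wittsten and M. Zworski, \emph{Mathematics of magic angles in a model of twisted bilayer graphene}, Probab. Math. Phys. {\bf 3} (2022), 69--103.

\bibitem{fine} S. Becker, T. Humbert and M. Zworski, \emph{Fine structure of flat bands in a chiral model of magic angles}, arXiv:2208.01628.

\bibitem{deg} S. Becker, T. Humbert and M. Zworski, \emph{Degenerate flat bands in twisted bilayer graphene}, arXiv:2306.02909.

\bibitem{bm} R. Bistritzer and A. H. MacDonald, \emph{Moir\'e bands in twisted double-layer graphene}, Proc. Natl. Acad. Sci. {\bf 108} (2011), 12233--12237.

\bibitem{hs} Z. Huang and K. D. Stubbs, \emph{Exactly flat bands beyond the chiral limit in Bistritzer--MacDonald Hamiltonians}, arXiv:2608.31147.

\bibitem{in} V. Iugov and N. Nekrasov, \emph{Yang--Mills flows for multilayered graphene}, arXiv:2504.19097.

\bibitem{kato} T. Kato, \emph{Perturbation theory for linear operators}, second edition, Springer, 1980.

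\bibitem{ldvk} P. J. Ledwith, J. Dong, A. Vishwanath and E. Khalaf, \emph{Nonlocal moments in the Chern bands of twisted bilayer graphene}, arXiv:2408.16761.

\bibitem{lyub} Yu. Lyubarskii, \emph{Frames in the Bargmann space of entire functions}, Adv. Soviet Math. {\bf 11} (1992), 167--180.

\bibitem{sgg} P. San-Jose, J. Gonz\'alez and F. Guinea, \emph{Non-Abelian gauge potentials in graphene bilayers}, Phys. Rev. Lett. {\bf 108} (2012), 216802.

\bibitem{sw} K. Seip and R. Wallst\'en, \emph{Density theorems for sampling and interpolation in the Bargmann--Fock space II}, J. Reine Angew. Math. {\bf 429} (1992), 107--113.

\bibitem{tkv} G. Tarnopolsky, A. J. Kruchkov and A. Vishwanath, \emph{Origin of magic angles in twisted bilayer graphene}, Phys. Rev. Lett. {\bf 122} (2019), 106405.

\bibitem{survey} M. Zworski, \emph{Mathematical results on the chiral models of twisted bilayer graphene}, with an appendix by M. Yang and Z. Tao, J. Spectr. Theory {\bf 14} (2024), 1063--1107.

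\end{thebibliography}

\end{document}
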